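# Zero–full laws and a dimension spectrum for the disagreement of Hurwitz continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Xiong computed the dimension of the set of complex numbers whose Hurwitz expansions differ from those of their $\psi$-approximations in unboundedly many places. We prove a Khintchine–Jarník law for this set and then determine how fast the number of differences can grow. We obtain a zero–full law for prescribed growth rates, a dimension spectrum with a phase transition, the maximal growth rate, and an almost-everywhere logarithm law.

## 1. Introduction

Let $F=\{x+iy: -\frac12\le x,y<\frac12\}$. Define $[z]\in\mathbb Z[i]$ by $z-[z]\in F$, and let $Tz=1/z-[1/z]$. The Hurwitz digits of $z\in F$ are $a_j(z)=[1/T^{j-1}z]$.

"Rational" means "in $\mathbb Q(i)$". A rational $r=p/q$ in lowest terms has *height* $h(r)=|q|$. If $r\in F$, its expansion has finite length $N(r)$. For irrational $z\in F$ put
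$$\mathfrak d(z,r)=\#\{1\le j\le N(r): a_j(z)\ne a_j(r)\}.$$

Throughout, $\psi$ is positive, nonincreasing and tends to $0$, and $\lambda=\liminf_{x\to\infty}(-\log\psi(x))/\log x$. Let $E(\psi)$ be the set of irrational $z\in F$ for which there are rationals $r_n\in F$ with $|z-r_n|\le\psi(h(r_n))$ and $\mathfrak d(z,r_n)\to\infty$.

### Previous results

For regular continued fractions, $|x-p/q|<q^{-2}$ allows at most one differing digit. In contrast, He and Xiong [HX] proved
$$\dim_H E(\psi)=\min(4/\lambda,2),\qquad \dim_P E(\psi)=2.\tag{1.1}$$
To my knowledge this is the best known result on $E(\psi)$. It does not decide whether $E(x^{-2})$ has positive area, and it gives no growth rate for $\mathfrak d$.

Without the condition on $\mathfrak d$, the measure and dimension theory is classical [Su, DK, BDV]. Later metric results for Hurwitz expansions, such as [HX2, BGH], concern other sets.

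### New results

A *dimension function* is a continuous increasing $f$ with $f(0)=0$ and $f(R)/R^2$ nonincreasing.

**Theorem 1.** For every $\psi$ and every dimension function $f$, the measure $\mathcal H^f(E(\psi))$ is $0$ or $\mathcal H^f(F)$ according as $\sum_n n^3f(\psi(n))$ converges or diverges.

To prescribe the growth of $\mathfrak d$, take a function $\kappa\ge0$. Let $E(\psi,\kappa)$ be the set of irrational $z\in F$ such that
$$|z-r|\le\psi(h(r))\quad\text{and}\quad \mathfrak d(z,r)\ge\kappa(h(r))$$
for infinitely many rationals $r\in F$.

In §3 we construct an explicit graph $G$ with 48 vertices, whose paths $w$ have a cost $d(w)$ and a height $H(w)$. The function
$$\tau(s)=-\lim_{k\to\infty}\frac1k\log\sum_{d(w)\ge k}H(w)^{-s}\qquad(s>2)$$
is positive, increasing, analytic and strictly concave. Put
$$\beta_0=\frac1{\tau'(4)},\qquad \beta_*=\lim_{s\to\infty}\frac s{\tau(s)},\qquad \delta(\beta)=\inf_{s\ge4}\bigl(s-\beta\tau(s)\bigr).$$
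Then $0<\beta_0<\beta_*<\infty$. On $[0,\beta_0]$ we have $\delta(\beta)=4-\beta\tau(4)$. On $(\beta_0,\beta_*)$ the function $\delta$ is positive and strictly concave.

**Theorem 2.** Suppose that $\limsup x^2\psi(x)<\frac12$, and that $\kappa$ is nondecreasing with $\limsup\kappa(x)/\log x<\beta_0$. Let $f$ be a dimension function that is regularly varying at $0$. Then $\mathcal H^f(E(\psi,\kappa))$ is $0$ or $\mathcal H^f(F)$ according as
$$\sum_n n^3e^{-\tau(4)\kappa(n)}f(\psi(n))$$
converges or diverges.

**Theorem 3.** Suppose that $\limsup x^2\psi(x)<\frac12$ and $\kappa(x)/\log x\to\beta$. If $\beta<\beta_*$, then $E(\psi,\kappa)$ is residual in $F$, and
$$\dim_HE(\psi,\kappa)=\delta(\beta)/\lambda,\qquad \dim_PE(\psi,\kappa)=2.$$
If $\beta>\beta_*$, then $E(\psi,\kappa)$ is empty.

The lower bounds in (1.1) are the case $\beta=0$, applied to $\min(\psi(x),x^{-2}/4)$.

Above the threshold $\frac12$ a second mechanism produces differences. It is described by a graph $\tilde G$, with exponent $\tilde\tau(s)$ defined in the same way. Put $\tau_c=\tau(4)$ for $0<c<\frac12$, and $\tau_c=\min(\tau(4),\tilde\tau(4))$ for $c>\frac12$.

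**Theorem 4.** Let $c>0$, $c\ne\frac12$, and let $\kappa$ be nondecreasing. Then $E(cx^{-2},\kappa)$ has zero or full Lebesgue measure according as $\sum_n e^{-\tau_c\kappa(n)}/n$ converges or diverges. In particular, for almost every $z\in F$,
$$\limsup_{\substack{h(r)\to\infty\\ |z-r|\le c\,h(r)^{-2}}}\frac{\mathfrak d(z,r)}{\log\log h(r)}=\frac1{\tau_c}.$$

I do not treat the endpoints $c=\frac12$ and $\beta=\beta_*$, and I do not decide which of $\tau(4)$ and $\tilde\tau(4)$ is smaller.

The idea of placing rationals on cylinder boundaries, behind a full prefix, comes from [HX], where one periodic family is used. Here we classify all ways in which long disagreements occur. The arrangement of lines and circles we use is the known finite-range structure of $T$; see [EINN, KLL].

## 2. Preliminaries

For a word $\mathbf u=(u_1,\dots,u_n)$ of length $|\mathbf u|=n$, write
$$T_{\mathbf u}(x)=[0;u_1,\dots,u_{n-1},u_n+x]=\frac{p+p^-x}{q+q^-x},\qquad pq^--p^-q=\pm1,$$
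and put $H(\mathbf u)=|q|$. The cylinder of $\mathbf u$ is the set of points of $F$ whose expansion begins with $\mathbf u$. The word is *admissible* if its cylinder is nonempty, *regular* if the cylinder has interior, and *full* if $T^n$ maps the cylinder onto $F$.

We use these standard facts [HX, Lemmas 2.2, 2.4, 2.6].

- If $\mathbf u$ is admissible, then $|q^-|<|q|$ (Hurwitz).
- For almost every $z$, all initial segments of its expansion are regular.
- If $\mathbf u$ is regular, then $\mathbf ub$ is full for some $b\in\{\pm2\pm2i\}$.

Let $\mathbf u$ be admissible, $x\in\overline F$, and $x_j=T_{u_{j+1}\dots u_n}(x)$. Since $|x|\le1/\sqrt2$,
$$|x_0\cdots x_{n-1}|^{-1}=|q+q^-x|\asymp H(\mathbf u).\tag{2.1}$$
Consequently, for admissible $\mathbf{uv}$ and $x,x'\in\overline F$,
$$\begin{gathered}H(\mathbf u)\gg2^{|\mathbf u|/2},\qquad H(\mathbf{uv})\asymp H(\mathbf u)H(\mathbf v),\\ |T_{\mathbf u}x-T_{\mathbf u}x'|\asymp\frac{|x-x'|}{H(\mathbf u)^2},\qquad h(T_{\mathbf u}x)\asymp H(\mathbf u)h(x)\quad(x\text{ rational}).\end{gathered}\tag{2.2}$$

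A *side line* is a line containing a side of $F$. The inequality $|p/q-p'/q'|\ge1/|qq'|$ for distinct rationals, and the identity $p/q=p\bar q/|q|^2$, give two separation properties.

**(S1)** A disc of radius $R$ contains $O(1+R^2P^4)$ rationals of height at most $P$.

**(S2)** A rational $x$ is at distance at least $1/(2h(x)^2)$ from each side line not containing it.

Let $K$ be the group of the four maps $z\mapsto\pm z,\pm\bar z$. It commutes with $z\mapsto1/z$. Define the *folding map* $\pi(x+iy)=\|x\|+i\|y\|$, where $\|\cdot\|$ is the distance to $\mathbb Z$. It is 1-Lipschitz and preserves heights. For $z\in\overline F$ we have $\pi z\in Kz$. Hence
$$\pi(Tz)=\pi(1/\pi z)\qquad(z\in F\setminus\{0\}).\tag{2.3}$$

**Lemma 2.1.** Let $x\in F$ be rational and $A\ge1$. A disc of radius $R$ contains $O_A(1+R^2Q^4h(x)^{-4})$ rationals $r\in F$ with $Q/A\le h(r)\le Q$ whose $T$-orbit contains $x$. There are none if $h(x)>Q$.

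*Proof.* Heights decrease along orbits. Write $r=T_{\mathbf u}x$, so that $H(\mathbf u)\asymp P:=Q/h(x)$. The rational $p/q=T_{\mathbf u}0$ has height $\asymp P$ and lies within $O(P^{-2})$ of $r$. By (S1) it has $O(1+R^2P^4)$ possible values. Given $p/q$, the determinant condition and $|q^-|<|q|$ leave $O(1)$ possible maps $T_{\mathbf u}$. ∎

We write $|B|$ for the radius of a disc $B$.

**Lemma 2.2.** For every disc $B\subset F$ and all $P\ge P_0(B)$, there are $\gg|B|^2P^4$ full words $\mathbf u$ with $H(\mathbf u)\asymp P$ and $T_{\mathbf u}(\overline F)\subset B$. The implied constants are absolute.

*Proof.* By the usual count of coprime pairs, $\frac12B$ contains $\gg|B|^2P^4$ rationals $r$ with $P\le h(r)\le2P$. Let $z\to r$ through points all of whose initial segments are regular. By (2.3), $|T^jz|\to|T^jr|$ for $j\le N(r)$. So the first $N(r)$ digits of $z$ stay bounded, and along a subsequence they form a fixed regular word $\mathbf u'$ with $T_{\mathbf u'}0=r$. Extend $\mathbf u'$ to a full word by a digit $\pm2\pm2i$ and apply (2.2). ∎

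## 3. Dynamics on the boundary

### 3.1. Mirrors and ties

The twelve *mirrors* are the four side lines and the unit circles centred at $\pm1,\pm i,\pm1\pm i$. The *outer side* of a circle is its exterior. The outer side of a line is the open half-plane containing $0$. Inversion $z\mapsto1/z$ permutes the mirrors and preserves outer sides, because
$$|1/z-\nu|>1\iff 1-2\operatorname{Re}(\nu z)+(|\nu|^2-1)|z|^2>0.$$

Put $\theta_0=1-\sqrt3/2$. The points of $\overline F$ on more than one mirror are $0$, the four corners, and the eight *triple points* $\pm\frac12\pm i\theta_0$, $\pm\theta_0\pm\frac i2$. Let $\Gamma$ be the set of points of $\overline F$ on exactly one mirror.

A *boundary orbit* is a sequence $y_0,\dots,y_n\in\Gamma$ with $y_{j+1}=1/y_j-b_{j+1}$ and digits $b_{j+1}\in\mathbb Z[i]$. A step is a *tie* if $y_{j+1}\in\partial F$. At a tie, $1/y_j$ has two nearest Gaussian integers. The *Hurwitz rule* chooses the one giving $y_{j+1}\in F$. The *inward rule* chooses the one of smaller modulus, and it commutes with $K$.

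The map $x\mapsto1/x-b_{j+1}$ sends the mirror of $y_j$ to the mirror of $y_{j+1}$. It has the following property.

**(O)** It preserves outer sides, except at a tie not broken inward, where it reverses them.

Indeed, translations preserve exteriors of circles. At a tie the inward digit is parallel to the side line, while the other digit moves that line to the opposite side of $F$.

**Lemma 3.1.** Suppose that the expansion of $x\in F$ begins with the digits of a boundary orbit $(y_j)$. If $x$ is on the mirror of $y_0$, the orbit obeys the Hurwitz rule. If $x$ is on its outer side, the orbit obeys the inward rule. Moreover, the digits of every inward boundary orbit form an admissible word.

*Proof.* In the first case $T^jx\in F$ lies on the mirror of $y_j$. So every side reached is the left or the bottom side. The second case follows from (O), since $F$ lies in the closed outer side of each side line. Finally, take an inward orbit and a point close to $y_0$ on the outer side. By (O), its successive images lie in $F^\circ$, so it has the same digits. ∎

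### 3.2. The graphs

For $0\le j<12$, let $I_j$ be the open arc of the unit circle between the angles $30j^\circ$ and $30(j+1)^\circ$. Let $\nu_j$ be the Gaussian integer nearest to its points. Then $\Gamma\cap F^\circ$ consists of the twelve arcs $Y_j=I_j-\nu_j$. Call $Y_j$ *diagonal* if $|\nu_j|=\sqrt2$ and *axial* if $|\nu_j|=1$. Write $\nu=\nu_j$.

*Diagonal arcs.* Here $1/Y_j=-\bar\nu+I$, where $I$ is the arc of the unit circle within $75^\circ$ of the direction $-\bar\nu$. At angle $\varphi$ from that direction,
$$|y|^{-2}=3+2\sqrt2\cos\varphi.\tag{3.1}$$
Up to endpoints, $I$ is a union of five arcs $I_l$. For each of them, the digit $-\bar\nu+\nu_l$ maps a subarc of $Y_j$ onto $Y_l$.

*Axial arcs.* Write $y=\nu(e^{i\theta}-1)$. Then $1/y=-\bar\nu(1+iX)/2$, where $X=\cot(\theta/2)$ runs over one of the two half-lines $|X|>2+\sqrt3$. Write $X=2m+u$, with $m\in\mathbb Z$ and $u=\tan(\varphi/2)\in(-1,1)$. The inward digit is $-i\bar\nu m$, and the remainder $y^\circ$ satisfies
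$$y^\circ=-\bar\nu\,\frac{1+iu}2,\qquad \frac1{y^\circ}=-\nu-\nu e^{-i\varphi},\qquad |yy^\circ|^2=\frac{1+u^2}{1+X^2}.\tag{3.2}$$
The Hurwitz remainder is $y^\circ$ if $\nu\in\{1,-i\}$. It is $g_\nu y^\circ$ if $\nu\in\{-1,i\}$, where $g_\nu\in K$ is the reflection sending $\nu$ to $-\nu$. Thus $g_{\pm1}z=-\bar z$ and $g_{\pm i}z=\bar z$.

The next step returns to an arc. That arc changes at $u=0,\pm(2-\sqrt3),\pm1/\sqrt3,\pm1$. Since $2+\sqrt3=4-(2-\sqrt3)$, the endpoint of the half-line is one of these division points.

So under either rule each $Y_j$ splits, up to countably many points, into subarcs that are mapped *onto* arcs $Y_l$ in one or two steps. Call these subarcs *branches*.

**The graph $G$.** The vertices are the pairs $(Y_j,g)$ with $g\in K$. Each Hurwitz branch from $Y_j$ onto $Y_l$ gives an edge $(Y_j,g)\to(Y_l,g')$. Here $g'=gg_{\nu_j}$ if $\nu_j\in\{-1,i\}$, and $g'=g$ otherwise. If $y$ follows this branch to $y_1$, then $gy$ follows the inward rule to $g'y_1$. A path $w$ therefore carries two words of equal length: the Hurwitz digits $\mathbf v(w)$ of $y$, and the inward digits $\mathbf v'(w)$ of $gy$.

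**The graph $\tilde G$.** The vertices are the $Y_j$ and the edges are the inward branches. A path carries its digit word $\mathbf v(w)$ and the reflected word $\mathbf v'(w)=g_1\mathbf v(w)$. Using $g_i$ instead of $g_1$ gives a *rotated copy* of $\tilde G$. The two are identified by multiplying the successive points of an orbit alternately by $i$ and $-i$.

In either graph, the *cost* $d(w)$ is the number of positions at which $\mathbf v(w)$ and $\mathbf v'(w)$ differ. The *height* is $H(w)=H(\mathbf v(w))$. Paths with no edges are allowed. Both words are admissible, and (2.1) gives $H(\mathbf v'(w))\asymp H(w)$. Cost is additive, each edge costs at most $2$, and $H(ww')\asymp H(w)H(w')$.

*Both graphs are strongly connected.* Every diagonal arc leads to arcs with $\nu=\pm1$. Under the Hurwitz rule:

- arcs with $\nu=\pm1$ lead to $Y_3,\dots,Y_8$;
- arcs with $\nu=\pm i$ lead to $Y_0,\dots,Y_5$;
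- $Y_7$ leads to $Y_8,\dots,Y_{11},Y_0$.

So all arcs communicate. The loops at $Y_5$ and $Y_3$ multiply $g$ by $g_1$ and $g_i$, which generate $K$. This proves the claim for $G$. In $\tilde G$, an axial arc leads to all six arcs in the half-circle centred at $-\nu$, and the claim follows.

In each graph, fix a connecting path for every ordered pair of vertices. To *join* paths means to concatenate them using these connectors.

### 3.3. The exponents

For either graph put $Z_k(s)=\sum_{d(w)\ge k}H(w)^{-s}$. For an integer $k\ge1$, call $w$ *$k$-minimal* if $d(w)\ge k$ and every proper initial segment has cost less than $k$. Such a path has cost $k$ or $k+1$. Let $Z_k^*(s)$ be the corresponding sum over $k$-minimal paths.

**Lemma 3.2.** For either graph and $s>2$, the limit defining $\tau(s)$ exists. The function $\tau$ is positive and concave, and $\tau(s)/s$ is nondecreasing and bounded. There is an absolute constant $C_1$ such that
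$$Z_k(s)\ll_s e^{-k\tau(s)}\quad(k\in\mathbb R),\qquad Z_k^*(s)\ge e^{-C_1s-k\tau(s)}\quad(k\in\mathbb N).\tag{3.3}$$

*Proof.* The paths with $n$ edges from a given vertex correspond to disjoint subarcs, of lengths $\asymp H(w)^{-2}$. Since $H(w)\gg2^{n/2}$, their contribution to $Z_0(s)$ is $O_s(2^{-n(s-2)/2})$. So $Z_0(s)<\infty$, and $Z_k(s)$ decays exponentially in $k$.

Cutting off a $k$-minimal initial segment gives $Z_k^*\le Z_k\ll_sZ_k^*$. Cutting $n$ times gives
$$Z_{n(k+1)}(s)\le (C^sZ_k^*(s))^nZ_0(s),$$
with $C$ absolute. Joining $n$ paths that are $k$-minimal is at most $e^{O(n)}$-to-one, since the pieces can be read off once the connectors are known. Enlarging $C$, we get
$$Z_{nk}(s)\ge(C^{-s}Z_k^*(s))^n.$$
Let $L^+$ and $L^-$ be the upper and lower limits of $m^{-1}\log Z_m(s)$. As $Z_m$ is monotone in $m$,
$$(k+1)L^+-s\log C\le\log Z_k^*(s)\le kL^-+s\log C.$$
Thus $L^+=L^-=-\tau(s)$.

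Concavity follows from Hölder's inequality. The ratio $\tau(s)/s$ is nondecreasing because $\ell^s$-norms decrease in $s$. Iterating one cycle of positive cost shows that it is bounded. Now (3.3) follows from the last display. ∎

**Lemma 3.3.** For $G$, the function $\tau$ is analytic and strictly concave.

*Proof.* Let $P(s,t)$ be the exponential growth rate of $\sum e^{td(w)}H(w)^{-s}$ over paths with $n$ edges. By (2.1) and (2.2), it is the pressure of a Hölder potential on the edge shift of $G$. By (3.2), the edges with parameter $m$ have height $\asymp|m|$, so the potential is summable for $s>1$. The cycles $Y_0\to Y_8\to Y_0$ and $Y_0\to Y_7\to Y_8\to Y_0$ leave $g$ unchanged, so the shift is finitely primitive.

For such a shift, the pressure of a linear family of Hölder potentials is real analytic in the interior of the region of summability [MU, §2.6]. So $P$ is analytic on $\{s>1\}$. The cycles $Y_0\to Y_8\to Y_0$, with $m$ varying, show that $P(s,t)\to\infty$ as $s\downarrow1$, locally uniformly in $t$.

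Let $s>2$. By (3.3), the series $\sum_we^{td(w)}H(w)^{-s}$ converges for $t<\tau(s)$ and diverges for $t>\tau(s)$. Hence $P(s,\tau(s))=0$. The function $P$ is convex in $t$, and $P(s,0)<0$ by the previous proof. So $\partial_tP>0$ at this zero, and $\tau$ is analytic.

If $\tau(s)=as+b$ on an interval, then $P(s,as+b)=0$ for all $s>1$. This contradicts the blow-up at $s=1$. ∎

These lemmas give the properties of $\beta_0,\beta_*,\delta$ stated in §1. Indeed, $\tau'$ decreases strictly to $1/\beta_*>0$. For $\beta\le\beta_0$ the infimum defining $\delta(\beta)$ is attained at $s=4$. For $\beta_0<\beta<\beta_*$ it is attained where $\beta\tau'(s)=1$, and $\delta'(\beta)=-\tau(s)$ is strictly decreasing. Also $\tau(s)\le s/\beta_*$, so $\delta(\beta)\ge4(1-\beta/\beta_*)>0$.

**Lemma 3.4.** $e^{\tilde\tau(4)}\le13$.

*Proof.* In $\tilde G$ a digit contributes to the cost exactly when its real part is nonzero. Use only the arcs with $\nu=\pm i$ (type A) and the diagonal arcs (type D). Weight each edge by the infimum of $\prod|y|^4$ over its steps.

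From type A, the edges to type D have cost $2$. There is one with $|m|=2$ and there are two with $|m|=3$. Since $1+(2m+u)^2\le(4m^2+2)(1+u^2)$, (3.2) bounds their total weight below by $18^{-2}+2\cdot38^{-2}>0.0044$.

From type D, every edge has cost $1$. By (3.1), the edge to type D has weight at least $1/34$. The two edges to type A have total weight at least $1/34+1/25>0.069$.

The matrix
$$M=\begin{pmatrix}0&13^2\cdot0.0044\\ 13\cdot0.069&13/34\end{pmatrix}$$
has $\det(I-M)<0$, so its spectral radius exceeds $1$. By (2.1), $\sum_w13^{d(w)}H(w)^{-4}=\infty$. Now apply (3.3). ∎

## 4. The structure of a disagreement

**Proposition 4.1.** Fix $c>0$. There is a family $\mathcal T$ of admissible words with
$$\sum_{\mathbf t\in\mathcal T}13^{|\mathbf t|}H(\mathbf t)^{-4}<\infty$$
and the following property. Let $z\in F$ be irrational and $r\in F$ rational, with $|z-r|\le c\,h(r)^{-2}$. Then the expansion of $r$ ends with a word $\mathbf{vt}$, where $\mathbf t\in\mathcal T$ and $\mathbf v$ is one of the two words of a path $w$ in $G$, $\tilde G$ or its rotated copy, and
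$$\mathfrak d(z,r)\le d(w)+|\mathbf t|+2.$$
If $c<\frac12$, only $G$ occurs and the words in $\mathcal T$ have bounded length.

*Proof.* Fix $c'>c$, with $c'<\frac12$ if $c<\frac12$. Let $H_0$ be a large constant. We put all admissible words up to a sufficiently large fixed length in $\mathcal T$. Their contribution to the series is finite, by (2.2) and the convergence of $\sum_{b\neq0}|b|^{-4}$. We may then assume $h(r)\ge H_0$.

Write $z_j=T^jz$, $r_j=T^jr$ and $h_j=h(r_j)$. Let $J$ be the last index with $h_J\ge H_0$. Since $h_{j+1}=|r_j|h_j\le h_j/\sqrt2$, we have $N(r)-J=O(1)$ and $\sum_{j\le J}h_j^{-2}\le2H_0^{-2}$.

*Step 1: distortion.* Let $j<J$, and suppose that $|x|$ and $|x'|$ are within $2c'h_j^{-2}$ of $|r_j|$. Then
$$h_{j+1}^2\,|1/x-1/x'|\le\bigl(1+O(h_{j+1}^{-2})\bigr)\,h_j^2\,|x-x'|.\tag{4.1}$$
Choose $H_0$ so that the product of all these error factors is less than $c'/c$. Induction using (2.3) gives
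$$|\pi z_j-\pi r_j|\le c'h_j^{-2}\qquad(j\le J).\tag{4.2}$$
This uses only the initial bound $|\pi z-\pi r|\le c\,h(r)^{-2}$.

*Step 2: two shadowing orbits.* If the first $J$ digits of $z$ and $r$ agree, take $w$ trivial and let $\mathbf t$ be the expansion of $r_J$. Otherwise let $j_1\le J$ be the first position at which they differ.

By (4.1), the segment from $1/r_{j_1-1}$ to $1/z_{j_1-1}$ has length at most $c'h_{j_1}^{-2}$. It contains a point $\zeta$ of $a_{j_1}(r)+\partial F$. If $c<\frac12$, then (S2) shows that $r_{j_1}\in\partial F$, and we take $\zeta=1/r_{j_1-1}$. Define
$$y_{j_1}=\zeta-a_{j_1}(r),\qquad y_{j+1}=1/y_j-a_{j+1}(r),$$
and define $y_j'$ in the same way from the digits of $z$. Continuing to apply (4.1), together with (4.2), gives
$$|y_j-r_j|\le c'h_j^{-2},\qquad|y_j'-z_j|\le c'h_j^{-2}\qquad(j_1\le j\le J).\tag{4.3}$$
These points are nonzero, since $|r_j|\ge1/h_j$.

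*Step 3: leaving $\Gamma$.* Let $j_2$ be the first index in $[j_1,J]$ at which $y_j$ or $y_j'$ is not in $\Gamma$. If there is none, put $j_2=J$.

Suppose that $c<\frac12$. We show by induction that there is no such index. The point $y_j=r_j\in F$ is on a mirror and is a rational of large height, so it is in $\Gamma$. Also $\pi y_j'=\pi r_j$, so $y_j'$ is a rational of height $h_j$. By (4.3) and (S2), $y_j'\in\overline F$. Hence $y_j'\in Kr_j\subset\Gamma$.

For general $c$, suppose that $y\in\{y_{j_2},y'_{j_2}\}$ is not in $\Gamma$, and put $h=h_{j_2}$. The point $y$ lies on a $\mathbb Z[i]$-translate of a mirror, and within $c'h^{-2}$ of $\overline F$. Every such translate that comes within $\frac14$ of $\overline F$ is itself a mirror. So $y$ is a corner, a triple point, or a point of a mirror outside $\overline F$.

The mirrors leave $\overline F$ only at corners and triple points, crossing a side line transversally there. Thus $y$ is within $O(h^{-2})$ of a corner or a triple point. By (4.2) and (4.3), so is $r_{j_2}$. But $r_{j_2}$ is at distance at least $1/(\sqrt2h)$ from every corner. For large $H_0$, it is therefore within $O(h^{-2})$ of a triple point.

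*Step 4: the path.* If $j_2\le j_1+1$, take $w$ trivial and let $\mathbf t$ be the expansion of $r_{j_2}$.

Otherwise $(y_j)$ and $(y_j')$, for $j_1\le j<j_2$, are boundary orbits. Their initial points differ by a nonzero Gaussian integer. So they lie on opposite sides of $F$ and are exchanged by a reflection in $K$.

Each of $r_{j_1},z_{j_1}$ is either on the corresponding side line or on its outer side. They cannot both be on their side lines, because $F$ is half-open. By Lemma 3.1, either one orbit obeys the Hurwitz rule and the other the inward rule, or both obey the inward rule. When $c<\frac12$, the first alternative holds.

Let $j_3$ be the last index below $j_2$ with $y_{j_3}\in F^\circ$. Then $j_3\ge j_2-2$. From time $j_1+1$ to time $j_3$ the two orbits trace a path $w$. It lies in $G$ under the first alternative, and in $\tilde G$ or its rotated copy under the second. Let $\mathbf t$ be the expansion of $r_{j_3}$. The bound on $\mathfrak d$ follows.

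*Step 5: the tails.* Each $\mathbf t$ obtained either has bounded length, or consists of at most two digits followed by the expansion of a rational $x$ within $O(h(x)^{-2})$ of a triple point. The second case does not arise for $c<\frac12$.

Every triple point $\xi$ has $|\xi|^{2}=2-\sqrt3$, and $T$ sends triple points in $F$ to triple points. Apply (4.2), with a larger constant, to $x$ and a triple point in $F$. It gives $|T^jx|=|\xi|+O(h(T^jx)^{-2})$ for all but the last $O(1)$ indices. Hence
$$h(x)^4=\prod_{j<N(x)}|T^jx|^{-4}\gg(2+\sqrt3)^{2N(x)}.$$
Since $(2+\sqrt3)^2>13$, we get $13^{N(x)}h(x)^{-4}\ll h(x)^{-\eta}$ for some $\eta>0$. By (S1), each dyadic range of heights contains $O(1)$ such $x$. So the series converges. ∎

Let $M_c(Q,k)$ be the number of rationals $r\in F$ with $Q\le h(r)\le2Q$ for which some irrational $z\in F$ satisfies $|z-r|\le c\,h(r)^{-2}$ and $\mathfrak d(z,r)\ge k$.

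**Corollary 4.2.** If $c<\frac12$ and $s\ge4$, then $M_c(Q,k)\ll_{c,s}Q^se^{-k\tau(s)}$. If $c>\frac12$, then $M_c(Q,k)\ll_cQ^4e^{-k\tau_c}$.

*Proof.* By Lemma 2.1, the number of these $r$ ending with a given $\mathbf{vt}$ is $\ll_s Q^sH(w)^{-s}H(\mathbf t)^{-s}$. So each graph contributes
$$\ll Q^s\sum_{\mathbf t\in\mathcal T}H(\mathbf t)^{-s}Z_{k-2-|\mathbf t|}(s).$$
Apply (3.3) and Proposition 4.1. For $c>\frac12$, note that $Z_l(4)\ll e^{-l\tau_c}$ for all real $l$ in each graph, and that $e^{\tau_c}\le13$ by Lemma 3.4. ∎

## 5. Realizing every path

**Lemma 5.1.** Take the graph $G$ and any $c>0$, or the graph $\tilde G$ and any $c>\frac12$. There is $\varepsilon\in(0,\frac12)$ with the following property. To each full word $\mathbf u$ and path $w$ one can attach a rational $r=r(\mathbf u,w)\in T_{\mathbf u}(F)$, and open discs $D(r,\varrho)\subset F$ of every radius $\varrho\le\varepsilon h(r)^{-2}$, such that:

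1. $h(r)\asymp H(\mathbf u)H(w)$, and each $r$ arises from $O(1)$ pairs $(\mathbf u,w)$.
2. For each terminal segment $w'$ of $w$, the orbit of $r$ contains a point of height $\asymp H(w')$ that depends only on $w'$.
3. Every irrational $z\in D(r,\varrho)$ satisfies $\mathfrak d(z,r)\ge d(w)$ and $|z-r|\le c\,h(r)^{-2}$. For the graph $G$, also $|z-r|\le2\varrho$.

*Proof.* Let $y_*=1/(2+i)\in Y_4$. Add connectors to $w$ to get a path $\hat w$ from $(Y_5,g_1)$ to $(Y_4,g_1)$ in $G$, or from $Y_5$ to $Y_4$ in $\tilde G$. Put
$$\mathbf a=(4+3i,\,-2,\,\mathbf v(\hat w)),\qquad \mathbf a'=(3+3i,\,2,\,\mathbf v'(\hat w)).$$
If $y_1\in Y_5$, then $y_0=1/(-2+y_1)$ lies in $\Gamma$ on the left side of $F$, and $1/(2+g_1y_1)=g_1y_0=y_0+1$. Therefore
$$T_{\mathbf a}(y)=T_{\mathbf a'}(g_1y)\qquad(y\in Y_4).\tag{5.1}$$

We claim that there is an absolute $\eta>0$ with the following property. If $x$ is within $\eta$ of $g_1y_*$, on the outer side of its mirror, then the expansion of $T_{\mathbf{ua}'}(x)$ begins with $\mathbf{ua}'$.

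To see this, pull back $g_1y_*$ and $x$ along $(2,\mathbf v'(\hat w))$. We obtain an inward boundary orbit of rationals $y_j'$, and points $x_j$. By (O), each $x_j$ is on the outer side of the mirror of $y_j'$. By (2.2), $|x_j-y_j'|\ll\eta\,h(y_j')^{-2}$. For small $\eta$, (S2) now gives $x_j\in F^\circ$. The claim follows, since $\mathbf u$ and $(3+3i)$ are full. For $\tilde G$, the same argument also applies to $y_*$ and $\mathbf a$.

*The rational for $G$.* Set $y=y_*$ and $r=\omega=T_{\mathbf{ua}}(y_*)$. The boundary orbit with digits $(-2,\mathbf v(\hat w))$ starts in $F$ and obeys the Hurwitz rule. So $r$ has expansion $(\mathbf{ua},2+i)$.

*The rational for $\tilde G$.* Fix a large integer $m$, and set
$$x_*=T_{(2+i,\,im)}(0),\qquad y=T_{(2+i,\,im)}(-\tfrac12).$$
Both points tend to $y_*$ as $m\to\infty$. Also $|1/x_*-(1+i)|>1=|1/y-(1+i)|$. So $y\in Y_4$, and $x_*$ is on the outer side of its mirror. Put $r=T_{\mathbf{ua}}(x_*)$ and $\omega=T_{\mathbf{ua}}(y)$. By the claim, $r$ has expansion $(\mathbf{ua},2+i,im)$. For this word $|q^-/q|\le1/(m-1)$, so
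$$|\omega-r|=\frac{1}{2|q|\,|q-q^-/2|}=\bigl(\tfrac12+O(1/m)\bigr)h(r)^{-2}.$$
Choose $m$ so that this coefficient is bounded by a number less than $c$, and $|y-y_*|<\eta/2$.

*The discs.* In both cases, fix an open disc of radius $\eta/4$ tangent to the mirror at $g_1y$, on its outer side. Its image under $T_{\mathbf{ua}'}$ is a disc of radius $\asymp h(r)^{-2}$. By (5.1), $\omega$ is on its boundary. Let $D(r,\varrho)$ be the disc of radius $\varrho$ internally tangent to it at $\omega$. For small $\varepsilon$, property 3 follows from the claim.

The height estimate and property 2 follow from (2.2). By §3.2, every digit of a path has real or imaginary part of modulus at most $2$. So the last occurrence of $4+3i$ in the expansion of $r$ determines $\mathbf u$ and $\hat w$. Finally, $\hat w$ determines $w$ up to $O(1)$ choices. ∎

## 6. A divergence criterion

The rationals just constructed cluster along curves. We therefore use He's Hausdorff-content form of the Beresnevich–Velani mass transference principle [BV].

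**Transference principle** ([He, Theorem 2.4 and Corollary 2.6]). Let $f$ be a dimension function and let $U_1\supset U_2\supset\cdots$ be open subsets of $\overline F$. Suppose that $\mathcal H^f_\infty(U_n\cap B)\gg|B|^2$, uniformly in $n$ and in discs $B\subset F^\circ$. Then $\mathcal H^f(\bigcap U_n)=\mathcal H^f(F)$.

**Lemma 6.1.** Let $\mathcal D$ be a finite family of discs in $F$. Suppose that, for each disc of radius $R\le1$, the members $D\in\mathcal D$ that meet it and have $|D|\le R$ satisfy $\sum f(|D|)\le Cf(R)$. Then
$$\mathcal H^f_\infty\Bigl(\bigcup\mathcal D\Bigr)\gg_C\sum_{D\in\mathcal D}f(|D|).$$

*Proof.* Select a disjoint subfamily greedily, in order of decreasing radius. Each member of $\mathcal D$ meets a selected disc that is at least as large. So the selected discs carry at least $1/C$ of the total sum.

Spread mass $f(|D|)$ uniformly over each selected disc $D$. A disc of radius $R\le 1$ receives mass at most $Cf(R)$ from the selected discs of radius at most $R$. The larger ones are disjoint and $f(R)/R^2$ is nonincreasing, so they contribute at most $f(R)$. Apply the mass distribution principle. ∎

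In the rest of this section we use either graph, with $c$ and $\varepsilon$ as in Lemma 5.1, and we write $\tau$ for its exponent. From now on $Q$ runs over large powers of $2$.

Call a path *$(\gamma,C)$-balanced* if each of its terminal segments $w'$ satisfies
$$\log H(w')\le d(w')/\gamma+C.$$
Fix $\gamma>0$ and $C$. For each $Q$, let $W_Q$ be a set of $(\gamma,C)$-balanced paths, with $\max_{w\in W_Q}H(w)=o(Q)$. With $A$ a large constant, put
$$N_Q=Q^4\sum_{w\in W_Q}H(w)^{-4},\qquad S_Q=\{r=r(\mathbf u,w): \mathbf u\text{ full},\ w\in W_Q,\ Q/A\le h(r)\le Q\}.$$
Apply Lemma 2.2 with $P$ a small fixed multiple of $Q/H(w)$, and use Lemma 5.1(1). For each disc $B\subset F$ we obtain
$$\#(S_Q\cap B)\gg|B|^2N_Q\qquad(Q\ge Q_0(B)),\tag{6.1}$$
with implied constant independent of $B$.

Choose radii $0<\varrho_Q\le\varepsilon Q^{-2}$, with equality if the graph is $\tilde G$. Define
$$U_n=\bigcup_{Q\ge n}\ \bigcup_{r\in S_Q}D(r,\varrho_Q),\qquad \Lambda=\bigcap_nU_n.$$
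By (6.1), $\Lambda$ is a dense $G_\delta$ in $F$ whenever infinitely many $W_Q$ are nonempty.

**Proposition 6.2.** Let $s\ge4$ and $\sigma=(s-\gamma\tau(s))/2$. Suppose that

(i) $N_Qf(\varrho_Q)\ll1$ and $\sum_QN_Qf(\varrho_Q)=\infty$;

(ii) $\displaystyle\sum_{Q\ge R^{-1/2}}f(\varrho_Q)(Q^2R)^\sigma\ll f(R)$ for $0<R\le1$.

Then $\mathcal H^f(\Lambda)=\mathcal H^f(F)$.

*Proof.* We first show that every disc $\Delta$ of radius $R\ge Q^{-2}$ satisfies
$$\#(S_Q\cap\Delta)\ll R^2N_Q+(Q^2R)^\sigma.\tag{6.2}$$
Put $L=Q\sqrt R\ge1$. By Lemmas 2.1 and 5.1(2), a given terminal segment $w'$ with $H(w')\le L$ occurs for $\ll(L/H(w'))^4$ points of $S_Q\cap\Delta$.

For paths $w\in W_Q$ with $H(w)\le L$, take $w'=w$. Their total contribution is $\ll R^2N_Q$.

For any other path, take its longest terminal segment $w'$ with $H(w')\le L$. The segment one edge longer has height greater than $L$. Balance then gives $d(w')\ge\gamma\log L-O(1)$. By (3.3), these paths contribute
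$$\ll L^sZ_{\gamma\log L-O(1)}(s)\ll L^{s-\gamma\tau(s)}.$$
This proves (6.2).

Now fix $B$ and $n$. By (i), choose a finite set of arbitrarily large $Q\ge n$ with $\sum N_Qf(\varrho_Q)\asymp1$. Let $\mathcal D$ consist of the discs $D(r,\varrho_Q)$ with $Q$ in this set and $r\in S_Q\cap\frac12B$. They lie in $U_n\cap B$, and (6.1) gives $\sum_{\mathcal D}f(|D|)\gg|B|^2$.

Consider the members of radius at most $R$ that meet a given disc of radius $R\le1$. By Lemma 5.1(3) and the choice of radii, their rationals $r$ lie in a disc of radius $O(R)$.

- Those with $Q\ge R^{-1/2}$ contribute $\ll R^2+f(R)\ll f(R)$, by (6.2) and (ii).
- Those with $Q<R^{-1/2}$ involve $O(1)$ rationals, by (S1). Each belongs to $O(1)$ sets $S_Q$. So they also contribute $\ll f(R)$.

Lemma 6.1 gives $\mathcal H^f_\infty(U_n\cap B)\gg|B|^2$, uniformly in $n$ and $B$. Apply the transference principle. ∎

When $s=4$ we have $\sigma<2$. Summing a geometric series then shows that
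$$f(\varrho_Q)\le Q^{-4}\text{ for all }Q\quad\Longrightarrow\quad\text{(ii) holds with }s=4.\tag{6.3}$$

**Lemma 6.3.** Suppose that $\gamma\tau'_-(4)<1$, where $\tau'_-$ is the left derivative. Let $V_k$ be the set of $(\gamma,C)$-balanced $k$-minimal paths. If $C$ is large enough, then for all $k\ge1$,
$$\sum_{w\in V_k}H(w)^{-4}\asymp e^{-k\tau(4)},\qquad \max_{w\in V_k}H(w)\ll e^{k/\gamma}.$$

*Proof.* Choose $s\in(2,4)$ with $\tau(4)-\tau(s)<(4-s)/\gamma$. An unbalanced path has a terminal segment of some cost $l$ and of height greater than $e^{l/\gamma+C}$. By (3.3), the unbalanced paths contribute to $Z_k^*(4)$ at most a constant times
$$\sum_{l\ge0}Z_{k-l}(4)\,e^{-(4-s)(l/\gamma+C)}Z_l(s)\ll e^{-(4-s)C}e^{-k\tau(4)}.$$
For large $C$ this is less than half of $Z_k^*(4)\asymp e^{-k\tau(4)}$. The height bound follows from balance. ∎

## 7. Proofs of the theorems

By Cauchy condensation we may replace $\sum_n n^3(\cdots)$ by $\sum_QQ^4(\cdots)$ in Theorems 1 and 2, and $\sum_n n^{-1}(\cdots)$ by $\sum_Q(\cdots)$ in Theorem 4. We discard the countably many rational points of $\Lambda$ without further comment.

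### Upper bounds

Cover the relevant set by discs of radius $\psi(Q)$ around the rationals with $Q\le h(r)\le2Q$ that can occur. There are $O(Q^4)$ rationals in all, which gives the convergence part of Theorem 1. Corollary 4.2, with $s=4$ and $k=\kappa(Q)$, gives the convergence parts of Theorems 2 and 4.

In Theorem 3, Corollary 4.2 bounds the number of discs by $Q^{s-\beta\tau(s)+o(1)}$ for each $s\ge4$. Their radii are at most $Q^{-\lambda'}$ for any $\lambda'<\lambda$ and large $Q$. For $\beta<\beta_*$, this gives $\dim_HE(\psi,\kappa)\le\delta(\beta)/\lambda$.

For $\beta>\beta_*$, choose $s$ with $s-\beta\tau(s)<0$. The number of discs is then zero for all large $Q$, so $E(\psi,\kappa)$ is empty.

### Divergence in Theorem 1

Use $G$. Let $\varrho_Q$ be the largest radius with $\varrho_Q\le\varepsilon\min(\psi(Q),Q^{-2})$ and $f(\varrho_Q)\le Q^{-4}$. Since $f(\varepsilon R)\ge\varepsilon^2f(R)$ and $f(R)\gg R^2$,
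$$Q^4f(\varrho_Q)\gg\min\bigl(1,Q^4f(\psi(Q))\bigr).$$
So $\sum Q^4f(\varrho_Q)=\infty$. Choose integers $k_Q\to\infty$ with $k_Q=o(\log Q)$, growing so slowly that $\sum Q^4e^{-k_Q\tau(4)}f(\varrho_Q)=\infty$.

Fix $\gamma\in(0,\beta_0)$ and take $W_Q=V_{k_Q}$. Lemma 6.3 gives (i), and (6.3) gives (ii). By Lemma 5.1(3), $\Lambda\subset E(\psi)$. Proposition 6.2 finishes the proof. ∎

### Divergence in Theorem 2

Let $\alpha$ be the index of regular variation of $f$. Choose $0<\beta<\gamma<\beta_0$ such that $\kappa(Q)\le\beta\log Q$ for large $Q$ and $\sigma:=(4-\gamma\tau(4))/2\ne\alpha$.

Use $G$, with $W_Q=V_{\lceil\kappa(Q)\rceil+1}$. The heights of these paths are $O(Q^{\beta/\gamma})$, and $N_Q\asymp Q^4e^{-\tau(4)\kappa(Q)}$. Choose
$$\varrho_Q=\max\{\varrho\le\varepsilon\psi(Q): N_Qf(\varrho)\le1\}.\tag{7.1}$$
Then $N_Qf(\varrho_Q)=\min(1,N_Qf(\varepsilon\psi(Q)))$, so (i) holds. By Lemma 5.1(3) and monotonicity, $\Lambda\subset E(\psi,\kappa)$. It remains to check (ii), with $s=4$.

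If $\alpha>\sigma$, fix $\alpha'\in(\sigma,\alpha)$. Potter's bounds for regularly varying functions give
$$f(\varrho_Q)\le f(Q^{-2})\ll(Q^2R)^{-\alpha'}f(R)\qquad(Q^{-2}\le R\le1),$$
and (ii) follows by summing a geometric series.

If $\alpha<\sigma$, then $R^\sigma\ll f(R)$. Also $f(\varrho_Q)Q^{2\sigma}\le Q^{2\sigma}/N_Q\ll Q^{-(\gamma-\beta)\tau(4)}$, which is summable. Again (ii) holds. ∎

### Divergence in Theorem 4

For $c<\frac12$ use $G$. For $c>\frac12$ use a graph whose exponent at $4$ is $\tau_c$. Fix $0<\beta<\gamma$, with $\gamma$ small enough for Lemma 6.3. Take $f(R)=R^2$ and $\varrho_Q=\varepsilon Q^{-2}$.

Put $W_Q=V_{\lceil\kappa(Q)\rceil+1}$ if $\kappa(Q)\le\beta\log Q$, and $W_Q=\emptyset$ otherwise. The omitted $Q$ contribute a finite amount to $\sum_Qe^{-\tau_c\kappa(Q)}$, so (i) holds. Condition (ii) follows from (6.3). Thus $\Lambda\subset E(cx^{-2},\kappa)$ has full measure.

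For the logarithm law, take $\kappa(x)=a\log\log x$ for large $x$. The series converges exactly when $a>1/\tau_c$. ∎

### The lower bound in Theorem 3

The function $\delta$ is continuous on $[0,\beta_*)$, and increasing $\kappa$ shrinks the set. So we may assume that $\kappa(x)=\beta\log x$ with $0<\beta<\beta_*$.

Fix $\gamma\in(\beta,\beta_*)$. Since $\delta(\gamma)<4$, we can choose $\gamma'\in(\gamma,\beta_*)$ so close to $\gamma$ that
$$4-\frac\beta{\gamma'}\bigl(4-\delta(\gamma')\bigr)>\delta(\gamma).\tag{7.2}$$
Fix a large integer $k$, and put $a=k/\gamma'+C_1$.

*Counting tuples.* We use Cramér's theorem [DZ, Corollary 2.2.19] in the following form. For i.i.d. nonnegative random variables $X_i$,
$$\lim_{n\to\infty}\frac1n\log\mathbb P(X_1+\dots+X_n\le na)=\inf_{\theta\ge0}\bigl(\theta a+\log\mathbb Ee^{-\theta X_1}\bigr).$$
Choose $k$-minimal paths $w_i$ in $G$ independently, with probabilities $H(w_i)^{-4}/Z_k^*(4)$, and let $X_i=\log H(w_i)$. Give each $n$-tuple the weight $\prod H(w_i)^{-4}$. The tuples with $\sum X_i\le na$ then have total weight $e^{n(b+o(1))}$, where by (3.3)
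$$b=\inf_{s\ge4}\bigl((s-4)a+\log Z_k^*(s)\bigr)\ge-\frac k{\gamma'}\bigl(4-\delta(\gamma')\bigr)-4C_1.$$

Every such tuple has a cyclic shift in which, for every $j$, the last $j$ terms have sum at most $ja$. To find it, cut where the partial sums of $X_i-a$ are smallest. Keep only the tuples with this property. This loses at most a factor $n$ in weight.

*The sets $W_Q$.* Take $n=\lceil\beta\log Q/k\rceil$, and let $W_Q$ consist of the paths obtained by joining the retained tuples. Each has cost at least $nk\ge\beta\log Q$.

A terminal segment meeting $j$ of the pieces has cost at least $(j-1)k$. The logarithm of its height is at most $j(a+O(1))$, which is at most $jk/\gamma$ if $k$ is large. So the paths are $(\gamma,k/\gamma)$-balanced and have height $O(Q^{\beta/\gamma})$.

Joining loses only a factor $e^{O(n)}$ in total weight, with an absolute implied constant. Hence, for large $Q$,
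$$N_Q\ge Q^{\,4-(\beta/\gamma')(4-\delta(\gamma'))-O(1/k)}.$$
By (7.2), if $k$ is large there is $\eta>0$ with
$$N_Q\ge Q^{\delta(\gamma)+\eta}.\tag{7.3}$$

*Conclusion.* For any radii $0<\varrho_Q\le\varepsilon\psi(Q)$ we have $\Lambda\subset E(\psi,\kappa)$, and $\Lambda$ is residual. So $E(\psi,\kappa)$ is residual and has packing dimension $2$. If $\lambda=\infty$, there is nothing more to prove.

If $\lambda<\infty$, choose $s$ attaining the infimum in $\delta(\gamma)$, so that $\sigma=\delta(\gamma)/2$. Put $t=\delta(\gamma)/\lambda$ and $f(R)=R^t$. Since $\lambda\ge2$, we have $t\le\sigma$. Define $\varrho_Q$ by (7.1).

By monotonicity of $\psi$, we have $\psi(Q)\ge Q^{-\lambda-o(1)}$ along a sequence of powers of $2$. By (7.3), $N_Qf(\varrho_Q)=1$ eventually along that sequence, so (i) holds. Also by (7.3),
$$\sum_{Q\ge R^{-1/2}}f(\varrho_Q)(Q^2R)^\sigma\le R^\sigma\sum_QQ^{-\eta}\ll R^t,$$
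which is (ii). Proposition 6.2 gives $\dim_HE(\psi,\kappa)\ge\delta(\gamma)/\lambda$. Let $\gamma\downarrow\beta$. ∎
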